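\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\barD}{\overline{D}}
\newcommand{\td}{\widetilde{D}}
\newcommand{\tchi}{\widetilde{\chi}}
\newcommand{\CN}{\mathbb{C}[\mathbf{N}]}
\newcommand{\CQ}{\mathcal{C}_{\mathcal Q}}
\newcommand{\Cxi}{\mathcal{C}^{\leq \xi}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\sL}{\mathsf{L}}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\sh}{sh}
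\DeclareMathOperator{\CT}{CT}

\begin{document}

\title{Quantized equivariant multiplicities via $(q,t)$-characters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Casbi and Li showed that in simply-laced types the morphism $\barD$ of Baumann--Kamnitzer--Knutson can be computed from truncated $q$-characters. We prove a quantum version of their theorem for every untwisted quantum affine algebra. It computes a deformation $\barD_t$ of $\barD$ from truncated $(q,t)$-characters, by sending each monomial to an explicit product of $t$-shifted factorials. On the whole Hernandez--Leclerc category $\Cxi$, we identify the resulting map as the unique extension of $\barD_t$ with a twisted trace property. A limit of our identity computes the equivariant multiplicities of Mirkovi\'c--Vilonen cycles with loop rotation, and these determine the truncated $q$-characters. We also give a negative answer to a question of Casbi and Li on bases of equivariant multiplicities.
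\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The coordinate ring $\CN$ of a maximal unipotent subgroup of a simple group carries several distinguished bases. One of them, the Mirkovi\'c--Vilonen (MV) basis, is indexed by subvarieties of the affine Grassmannian. Baumann, Kamnitzer and Knutson \cite{BKK} computed equivariant multiplicities of these varieties by means of the algebra morphism
\[
\barD(f)=\sum_{\bj}\frac{f(e_{j_1}\cdots e_{j_m})}{\alpha_{j_1}(\alpha_{j_1}+\alpha_{j_2})\cdots(\alpha_{j_1}+\cdots+\alpha_{j_m})} .
\]
In simply-laced types, $\CN$ is also the Grothendieck ring of a category $\mathcal C_Q$ of modules over a quantum affine algebra \cite{HL}, which sits inside a larger category $\Cxi$. Casbi and Li \cite{CL1} defined a morphism $\td_\xi$ sending each variable $Y_{i,p}$ to a Laurent monomial in the roots. Their main theorem states that $\td_\xi\circ\tchi_q=\barD$ on $K_0(\mathcal C_Q)$, where $\tchi_q$ is the truncated $q$-character. The proof goes type by type and uses a computer in type $E$. In \cite{CL2}, again in simply-laced types, they showed that a version of $\td_\xi$ with signed roots kills the untruncated $q$-characters of nontrivial standard modules.

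Both rings have quantum deformations, and a connection between $\td_\xi$ and these deformations is suggested in the introduction of \cite{CL1}. The purpose of this paper is to establish it. Let $\mathfrak g$ be any simple Lie algebra, and let $\mathcal Q$ be a Q-datum for $\mathfrak g$, the analogue of an orientation in arbitrary type. The quantum Grothendieck ring $\K_t(\CQ)$ is isomorphic to the quantum coordinate ring $A_t(\mathsf n)$ of the unfolded simply-laced type \cite{HL,HO,FHOO1}. The truncated $(q,t)$-character $\tchi_{q,t}$ embeds it in a quantum torus $\mathcal Y_t^{\le\xi}$.

We define two linear maps with values in $\mathbb F=\mathbb C(t^{1/2},z_1,\dots,z_n)$. The map $\barD_t$ is defined on $A_t(\mathsf n)$ by a sum over chains of weights, see \eqref{defDbar}. On the class of a module over a quiver Hecke algebra it depends only on the graded dimensions of the weight spaces. The map $\td_t$ is defined on $\mathcal Y_t^{\le\xi}$ and sends each monomial to a product, see \eqref{defDtilde}.

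\begin{theorem}[cf. Theorem \ref{main1}]\label{intro1}
For every simple Lie algebra $\mathfrak g$ and every Q-datum $\mathcal Q$, the following diagram commutes:
\[
\xymatrix{A_t(\mathsf n)\ar[rd]_{\barD_t}\ar[r]^{\simeq}&\K_t(\CQ)\ar@{^{(}->}[r]^{\tchi_{q,t}}&\mathcal Y_t^{\le\xi}\ar[ld]^{\td_t}\\ &\mathbb F&}
\]
The same identity holds for the Laurent expansion in the quantum flag minors of any reduced word, in any symmetrizable Kac--Moody type.
\end{theorem}

The theorem of Casbi and Li is the simply-laced case of the limit $t=1$, $z_i\to1$. Our second result describes $\td_t$ on all of $\K_t(\Cxi)$. Let $\K'$ be the subalgebra generated by the fundamental modules of $\Cxi$ that are not in $\CQ$.

\begin{theorem}[cf. Theorem \ref{main2}]\label{intro2}
The map $\td_t\circ\tchi_{q,t}$ is the unique linear map $\Phi:\K_t(\Cxi)\to\mathbb F$ which extends $\barD_t$ and satisfies
\[
\Phi(\psi*\phi)=t^{-(\mu+\mu',\mu)}z^{-2\mu}\,\Phi(\phi*\psi)
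\]
for all $\psi\in\K'$ of weight $\mu$ and all $\phi\in\K_t(\Cxi)$ of weight $\mu'$.
\end{theorem}

At $t=1$ this gives the vanishing phenomenon of \cite{CL2}, in all untwisted types. For generic $t$ the vanishing fails, and $\td_t$ gives a nontrivial twisted trace on $\K'$.

Letting $t$ and the $z_i$ tend to $1$ at comparable speeds produces maps $\barD_\hbar$ and $\td_\hbar$ with values in $\mathbb C(\alpha_1,\dots,\alpha_n,\hbar)$. The parameter $\hbar$ has a geometric meaning.

\begin{theorem}[cf. Theorem \ref{main3} and Corollary \ref{inversion}]\label{intro3}
The equivariant multiplicity of a stable MV cycle $Z$ at the base point, with loop rotation, is the image under $\td_\hbar$ of the truncated $q$-character of its basis vector $b_Z$. Conversely, the truncated $q$-character on $K_0(\CQ)$ is recovered from $\barD_\hbar$ by an explicit limit.
\end{theorem}

By contrast, the kernel of $\barD$ is a nonzero ideal in rank at least two. Finally, Question 1 of \cite{CL1} asks for a basis of a certain algebra $\overline{\mathcal A}_Q\supset\CN$ on which the values of $\td_\xi$ are equivariant multiplicities. Proposition \ref{question} shows that there is none.

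Theorems \ref{intro1} and \ref{intro2} both follow from one identity (Theorem \ref{exchange}), valid in the quantum torus of an arbitrary word. The idea is to write $\td_t$ as a constant term and to use that the constant term is a trace. Several ingredients come from earlier work. The operators $\partial_i$ below are the screening operators of \cite{FR,H}, and the elements $\Sigma_i$ are the images of the generators under Feigin's homomorphism \cite{Be}. Proposition \ref{derivations} is a form of the quantum chamber ansatz \cite{Oy}. The recursion for $\barD_t$ is modelled on the fermionic recursion of \cite{FFJMM}, and the passage to generic exponents on \cite{MFF}. Traces built from quantum exponentials in a quantum torus appear in \cite{CGS}. Formally, $\td_\hbar$ is the moment functional of independent gamma variables indexed by roots, so the $\hbar$-limit of Theorem \ref{intro1} is an algebraic counterpart of Chhaibi's generalization of Dufresne's identity \cite{Ch}.

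The paper is organized as follows. Section \ref{secrem} gathers notation and the results we quote. In Section \ref{secdef} we define the two maps and state Theorems \ref{main1} and \ref{main2}. Section \ref{secex} establishes the exchange identity, and Section \ref{secproofs} deduces the two theorems from it. Section \ref{secMV} treats MV cycles, and Section \ref{secQ} the question of Casbi and Li.

\section{Quantum coordinate rings and Hernandez--Leclerc's categories}\label{secrem}

\subsection{Notation}
Let $\mathsf g$ be a symmetrizable Kac--Moody algebra with index set $I=\{1,\dots,n\}$, numbered arbitrarily. We write $c_{ij}=\alpha_j(h_i)$ and $(\alpha_i,\alpha_j)=d_ic_{ij}$, with positive integers $d_i$. Let $\Gamma\supset\Gamma_+$ be the root lattice and its positive cone. For $\nu=\sum\nu_i\alpha_i$ put $\hgt\nu=\sum\nu_i$ and $|\nu|=\sum d_i\nu_i$. Define a bilinear form by
\[
\langle\alpha_i,\alpha_j\rangle=d_ic_{ij}\ \ (i<j),\qquad \langle\alpha_i,\alpha_i\rangle=d_i,\qquad \langle\alpha_i,\alpha_j\rangle=0\ \ (i>j).
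\]
Then $(\mu,\nu)=\langle\mu,\nu\rangle+\langle\nu,\mu\rangle$. Put $\{\mu,\nu\}=\langle\mu,\nu\rangle-\langle\nu,\mu\rangle$ and $\varepsilon_{ij}=\operatorname{sgn}(i-j)\,c_{ij}$, so that $\{\alpha_i,\alpha_j\}=-d_i\varepsilon_{ij}$.

We work over $\Bbbk=\mathbb C(t^{1/2})$. Set
\[
t_i=t^{d_i},\qquad z^\nu=\prod_i z_i^{\nu_i},\qquad \sh(y)=y-y^{-1},\qquad [m]_i=\sh(t_i^m)/\sh(t_i).
\]
For an element or operator $U_i$ attached to $i\in I$, we write $U_i^{(m)}=U_i^m/[m]_i!$. For $a<0$, the symbol $\prod_{r=1}^{a}g(r)$ means $\prod_{r=a+1}^{0}g(r)^{-1}$.

\subsection{The quantum torus of a word}
Let $\bi=(i_1,i_2,\dots)$ be a finite or infinite word in $I$, not necessarily reduced. Put $w_k=s_{i_1}\cdots s_{i_k}$ and $\beta_k=w_{k-1}\alpha_{i_k}$. These roots may be negative. Let $k_+$ be the position of the next occurrence of $i_k$.

The torus $\T_\bi$ has a $\Bbbk$-basis of \emph{monomials} $X^a$, indexed by finitely supported integer vectors $a=(a_k)$. Its product is
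\[
X^a*X^b=t^{\Lambda(a,b)/2}X^{a+b},\qquad \Lambda(a,b)=\sum_{l<k}(\alpha_{i_l},\alpha_{i_k})(a_kb_l-a_lb_k).
\]
Juxtaposition denotes the commutative product $X^aX^b=X^{a+b}$. The torus is graded by $\wt X^a=\wt a=\sum a_k\alpha_{i_k}$. Let $\delta_k$ be the $k$th unit vector, and put
\[
S_k=X^{-\delta_k},\qquad u_k(a)=a_k+\sum_{l>k}c_{i_ki_l}a_l .
\]
The map $a\mapsto u(a)$ is unitriangular. So there are unique monomials $Y_k$ with $X^a=\prod_kY_k^{u_k(a)}$ for all $a$. Set
\[
X_k=\prod_{l\le k,\ i_l=i_k}Y_l,\qquad A_k=Y_kY_{k_+}\prod_{k<l<k_+}Y_l^{c_{i_li_k}} .
\]

\begin{lemma}\label{torus}
One has $\wt Y_k=\beta_k$ and $S_k=S_{k_+}A_k$. For $k<l$ one has $Y_k*Y_l=t^{(\beta_k,\beta_l)}Y_l*Y_k$. The exponents of a monomial satisfy $a_k=u_k+\sum_{l>k}\beta_l(\beta_k^\vee)u_l$.
\end{lemma}

\begin{proof}
Put $\nu_k=\sum_{l>k}a_l\alpha_{i_l}$. Then $w_{k-1}\nu_{k-1}=u_k\beta_k+w_k\nu_k$, so $w_k\nu_k=\sum_{l>k}u_l\beta_l$. For $k=0$ this gives the weights. Since $a_k=u_k-\nu_k(h_{i_k})$ and $w_kh_{i_k}=-\beta_k^\vee$, it also gives the last formula. The commutation relation follows, because $\Lambda(a,b)=\sum_l d_{i_l}(u_l(a)b_l-a_lu_l(b))$. Finally $S_k^{-1}=Y_k\prod_{l<k}Y_l^{c_{i_li_k}}$, whence $S_k=S_{k_+}A_k$.
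\end{proof}

Define linear operators $\partial_i$ of weight $-\alpha_i$ by
\begin{equation}\label{defpartial}
\partial_iX^a=\sum_{k:\,i_k=i}[u_k(a)]_i\,X^aS_k .
\end{equation}
They are compatible with lengthening the word on the right. If $\bi$ is finite, put $\Sigma_i=\sum_{k:\,i_k=i}S_k$. Since $(\alpha_{i_k},\wt a)-\Lambda(\delta_k,a)=2d_{i_k}u_k(a)$, we have, for $\psi$ of weight $\mu$,
\begin{equation}\label{commutator}
\sh(t_i)\,\partial_i\psi=t^{(\alpha_i,\mu)/2}\,\Sigma_i*\psi-t^{-(\alpha_i,\mu)/2}\,\psi*\Sigma_i .
\end{equation}
Consequently, for any word and for homogeneous $\phi,\psi$,
\begin{equation}\label{leibniz}
\partial_i(\phi*\psi)=t^{(\alpha_i,\wt\psi)/2}\,\partial_i\phi*\psi+t^{-(\alpha_i,\wt\phi)/2}\,\phi*\partial_i\psi .
\end{equation}
For a word $\bj=(j_1,\dots,j_m)$ and for $\rho\in\Gamma_+$, we write $\partial_\bj=\partial_{j_1}\cdots\partial_{j_m}$ and $\partial^{(\rho)}=\partial_1^{(\rho_1)}\cdots\partial_n^{(\rho_n)}$.

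\subsection{Quantum shuffles and flag minors}\label{secflag}
Let $\mathcal F$ be the $\Gamma_+$-graded space with basis the finite words $[\bj]$. We write its elements as $f=\sum f(\bj)[\bj]$. Define $\partial_i$ on $\mathcal F$ by $(\partial_if)(\bj)=f(\bj,i)$. There is a unique graded product $*$ on $\mathcal F$, with the empty word as unit, satisfying \eqref{leibniz}. It is the quantum shuffle product of \cite{Le}, rescaled by $t^{(\wt f,\wt g)/2}$. The subalgebra generated by the letters is $A_t(\mathsf n)$. In finite type its specialization at $t=1$ is $\CN$, with $f(\bj)=f(e_{j_1}\cdots e_{j_m})$.

Let $V(\lambda)$ be an integrable highest weight module of $U_t(\mathsf g)$. It has a symmetric form with $(E_i\eta,\eta')=(\eta,F_i\eta')$, and its extremal vectors $v_{w\lambda}$ satisfy $(v_{w\lambda},v_{w\lambda})=1$. The quantum minor $D(w\lambda,\lambda)\in A_t(\mathsf n)$ has coefficients
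\[
D(w\lambda,\lambda)(\bj)=(F_{j_1}\cdots F_{j_m}v_\lambda,\,v_{w\lambda}).
\]
For a reduced word $\bi$ of $w$, the flag minors are $x_k=D(w_k\omega_{i_k},\omega_{i_k})$, where the $\omega_i$ are the fundamental weights.

We use the following results of \cite{GLS,GY}. The $x_k$ commute up to powers of $t$, and their ordered monomials are linearly independent. Every element of the quantum unipotent subalgebra $A_t(\mathsf n(w))\subset A_t(\mathsf n)$ is a Laurent polynomial in them. This expansion is defined over $\mathbb Z[t^{\pm1/2}]$ and specializes to the classical one. In finite type, $A_t(\mathsf n(w_0))=A_t(\mathsf n)$. The $x_k$ satisfy the same commutation relations as the $X_k$ (this also follows from Lemma \ref{minors}). We therefore obtain an embedding
\[
\iota_\bi:A_t(\mathsf n(w))\longrightarrow\T_\bi,\qquad x_k\longmapsto X_k .
\]

\subsection{Quantum Grothendieck rings}\label{secQG}
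Let $\mathfrak g$ be a simple Lie algebra. A Q-datum $\mathcal Q$ for $\mathfrak g$ \cite{FO} consists of the Dynkin diagram of a simply-laced algebra $\mathsf g$, an automorphism whose orbits are the vertices of $\mathfrak g$, and a height function $\xi$. If $\mathfrak g$ is simply-laced, then $\mathsf g=\mathfrak g$ and $\mathcal Q$ is an orientation with an adapted height function.

Choose a reduced word $(i_1,\dots,i_N)$, adapted to $\mathcal Q$, for the longest element $w_0$ of $\mathsf g$. Extend it to all $k\in\mathbb Z$ by $i_{k+N}=i_k^*$, where $\alpha_{i^*}=-w_0\alpha_i$, and let $\bi=(i_k)_{k\ge1}$. Then $\beta_{k+N}=-\beta_k$. The variables of the $q$-characters are numbered by $k\in\mathbb Z$ as in \cite{KKOP}. The successive occurrences $k\ge1$ of a vertex $i$ with orbit $\bar\imath$ correspond to $Y_{\bar\imath,\xi(i)},Y_{\bar\imath,\xi(i)-2\#\bar\imath},\dots$. Let $\sL_k$ be the $(q,t)$-character of the fundamental module $L(Y_k)$. The algebras $\K_t(\Cxi)$ and $\K_t(\CQ)$ are generated by the $\sL_k$ with $k\ge1$ and $1\le k\le N$ respectively.

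We recall four facts from \cite{H}, \cite{FHOO1} and \cite[Sections 4 and 5]{FHOO2}. Depending on the source, $t$ must be replaced by $t^{-1}$.

\begin{enumerate}
\item[(K1)] The quantum torus $\mathcal Y_t^{\le\xi}$ is $\T_\bi$. The bar-invariant monomials are the $X^a$, and the Frenkel--Reshetikhin monomials are the $A_k$. Discarding the monomials that involve some $Y_k$ with $k\le0$ gives an injective algebra morphism $\tchi_{q,t}:\K_t(\Cxi)\to\T_\bi$.
\item[(K2)] There is an isomorphism $A_t(\mathsf n)\simeq\K_t(\CQ)$ taking the dual canonical basis to the $(q,t)$-characters of simple modules, and $\tchi_{q,t}(x_k)=X_k$ for $k\le N$. Thus $\tchi_{q,t}$ restricts to $\iota_{(i_1,\dots,i_N)}$.
\item[(K3)] The ordered products $\mathsf M(m)$ of the $\sL_k$, indexed by the dominant monomials $m$ in the $Y_k$ with $k\ge1$, form a basis of $\K_t(\Cxi)$. Reordering the factors multiplies $\mathsf M(m)$ by a power of $t$ and adds terms $\mathsf M(m')$ with $m'<m$. Here $m'\le m$ means that $m/m'$ is a product of $A_l$'s. Only finitely many dominant monomials lie below $m$.
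\item[(K4)] For each $i\in I$, every $\sL_k$ lies in the algebra generated under $*$ by the $Y_l^{\pm1}$ with $i_l\ne i$ and the $Y_{l_+}(1+A_l^{-1})$ with $i_l=i$, for $l\in\mathbb Z$. The monomial $Y_{k-N}^{-1}$ occurs in $\sL_k$, and every monomial $m$ of $\sL_k$ satisfies $Y_{k-N}^{-1}\le m\le Y_k$ (see also \cite{FM}).
\end{enumerate}
Since $\wt A_l=0$, the algebra $\K_t(\Cxi)$ is graded by $\wt\sL_k=\beta_k$.

\section{The maps $\barD_t$ and $\td_t$}\label{secdef}

\subsection{Definitions and statements}
Put $\theta(\nu)=(\langle\nu,\nu\rangle-|\nu|)/2$. For $f\in\mathcal F$ of weight $\nu$, define
\begin{equation}\label{defDbar}
\barD_t(f)=t^{\theta(\nu)}\sum_{0=\nu^0<\nu^1<\dots<\nu^m=\nu}\partial^{(\nu^1-\nu^0)}\cdots\partial^{(\nu^m-\nu^{m-1})}(f)\ \prod_{p=1}^m\frac{t^{-\langle\nu^p,\nu^{p-1}\rangle}z^{-\nu^{p-1}}}{\sh\big(z^{\nu^p}t^{(\nu^p,\nu^p)/2}\big)} .
\end{equation}
The sum runs over the strictly increasing chains in $\Gamma_+$. The first factor of each term is a coefficient $f(\bj)$ divided by quantum factorials. Equivalently, $\barD_t(1)=1$ and, for $\nu\ne0$,
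\begin{equation}\label{recursion}
\sh\big(z^\nu t^{(\nu,\nu)/2}\big)\,\barD_t(f)=\sum_{0\le\nu'<\nu}t^{\theta(\nu)-\theta(\nu')-\langle\nu,\nu'\rangle}z^{-\nu'}\,\barD_t\big(\partial^{(\nu-\nu')}f\big).
\end{equation}
For any word $\bi$, define a $\Bbbk$-linear map $\td_t:\T_\bi\to\mathbb F$ by
\begin{equation}\label{defDtilde}
\td_t(X^a)=\prod_{l<k}\big(z^{\beta_l}t_{i_l}^{a_l/2}\big)^{\varepsilon_{i_li_k}a_k}\ \prod_k\prod_{r=1}^{a_k}\frac1{\sh\big(z^{\beta_k}t_{i_k}^{r}\big)} .
\end{equation}
Lemma \ref{torus} expresses the $a_k$ in terms of the exponents of the $Y_k$. Both maps depend on the numbering of $I$, which need not be related to $\bi$ or $\mathcal Q$. For generic $t$, neither map is multiplicative.

\begin{thm}\label{main1}
Let $\mathsf g$ be symmetrizable and let $\bi$ be a reduced word of $w$. Then $\td_t\circ\iota_\bi=\barD_t$ on $A_t(\mathsf n(w))$. In particular, for every simple Lie algebra $\mathfrak g$ and every Q-datum $\mathcal Q$, one has $\td_t\circ\tchi_{q,t}=\barD_t$ on $\K_t(\CQ)\simeq A_t(\mathsf n)$.
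\end{thm}

\begin{thm}\label{main2}
In the setting of Section \ref{secQG}, let $\K'$ be the algebra generated by the $\sL_k$ with $k>N$. Then $\td_t\circ\tchi_{q,t}$ is the unique $\Bbbk$-linear map $\Phi:\K_t(\Cxi)\to\mathbb F$ such that:
\begin{enumerate}
\item $\Phi=\barD_t$ on $\K_t(\CQ)$;
\item $\Phi(\psi*\phi)=t^{-(\mu+\mu',\mu)}z^{-2\mu}\Phi(\phi*\psi)$ for all $\psi\in\K'$ of weight $\mu$ and $\phi\in\K_t(\Cxi)$ of weight $\mu'$.
\end{enumerate}
\end{thm}

\subsection{Degenerations}\label{secdeg}
Substitute $t=e^{s\hbar/2}$ and $z_i=e^{s\alpha_i/2}$. Then $\sh(z^\gamma t^r)\sim s(\gamma+r\hbar)$ as $s\to0$. In weight $\nu$, multiply \eqref{defDbar} and \eqref{defDtilde} by $s^{\hgt\nu}$ and let $s\to0$. Only the maximal chains survive in \eqref{defDbar}. On the specializations at $t=1$ of our algebras we obtain
\begin{equation}\label{hbar}
\barD_\hbar(f)=\sum_{\bj}f(\bj)\prod_{p}\frac1{\nu^p+\frac\hbar2(\nu^p,\nu^p)},\qquad
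\td_\hbar(X^a)=\prod_k\prod_{r=1}^{a_k}\frac1{\beta_k+rd_{i_k}\hbar},
\end{equation}
where $\nu^p=\alpha_{j_1}+\dots+\alpha_{j_p}$. In finite type, Theorem \ref{main1} thus gives
\begin{equation}\label{hbarthm}
\td_\hbar\circ\iota_\bi=\barD_\hbar\quad\text{on }\CN,\text{ for every reduced word $\bi$ of $w_0$.}
\end{equation}
At $\hbar=0$, the map $\barD_\hbar$ is $\barD$, and $\td_\hbar$ is the algebra morphism $S_k\mapsto\beta_k$.

In simply-laced types, the morphism $\td_\xi$ of \cite{CL1} sends $S_k$ to the positive root among $\pm\beta_k$. This is Property (B) of \cite[Section 6.2]{CL1}, combined with the formula for $S_k^{-1}$ in the proof of Lemma \ref{torus}. Since $\beta_k>0$ for $k\le N$, the case $\hbar=0$ of \eqref{hbarthm} contains \cite[Theorem 1]{CL1}.

\begin{example}
In type $A_2$ with $\bi=(1,2,1)$, the truncated character of $L(Y_3)$ is $Y_3+Y_1^{-1}Y_2=X^{(-1,1,1)}+X^{(0,1,0)}$. This module corresponds to the word $[2]$. Theorem \ref{main1} reads
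\[
\frac{t^{-1}z_2^{-1}\sh(z_1)}{\sh(z_1z_2t)\sh(z_2t)}+\frac{z_1}{\sh(z_1z_2t)}=\frac1{\sh(z_2t)} .
\]
\end{example}

\begin{example}
In type $A_1$ we have $\tchi_{q,t}(\sL_1)=X^{(1,0)}$ and $\sL_2=X^{(-2,1)}+X^{(-1,0)}$. Then $\Phi(\sL_2)=0$, but
\[
\Phi(\sL_1*\sL_2)=\frac{z_1^{-1}\sh(t)}{\sh(z_1^{-1}t)},\qquad \Phi(\sL_2*\sL_1)=\frac{z_1\sh(t)}{\sh(z_1^{-1}t)} .
\]
By the $2N$-periodicity of the word one finds in the same way that $\Phi$ is nonzero on $\sL_3*\sL_4\in\K'$.
\end{example}

\section{The exchange identity}\label{secex}

In this section $\bi$ is an arbitrary word. Put
\[
R(\nu,\mu,\rho)=\langle\nu-\tfrac\rho2,\rho\rangle-(\nu-\tfrac\rho2,\mu)-\tfrac12|\rho| .
\]

\begin{thm}\label{exchange}
Let $\psi,\phi\in\T_\bi$ be homogeneous, with $\wt\psi=\mu$ and $\wt\psi+\wt\phi=\nu$. Assume that $\partial^{(\rho)}\psi=0$ for all but finitely many $\rho\in\Gamma_+$. Then
\[
\td_t(\psi*\phi)=\sum_{\rho\in\Gamma_+}t^{R(\nu,\mu,\rho)}z^{\rho-2\mu}\ \td_t\big(\phi*\partial^{(\rho)}\psi\big).
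\]
\end{thm}

The statement involves finitely many letters, so we may assume that $\bi$ has finite length $\ell$. We write $w=w_\ell$. Put $\kappa_\rho=\prod_i\sh(t_i)^{\rho_i}$ for $\rho\in\Gamma$, and $\Sigma^{(\gamma)}=\Sigma_1^{(\gamma_1)}*\dots*\Sigma_n^{(\gamma_n)}$ for $\gamma\in\Gamma_+$.

\begin{lemma}\label{commute}
For $\psi$ of weight $\mu$ and $\gamma\in\Gamma_+$,
\[
\Sigma^{(\gamma)}*\psi=\sum_{0\le\rho\le\gamma}t^{R(\gamma,\mu,\rho)}\kappa_\rho\ \partial^{(\rho)}\psi*\Sigma^{(\gamma-\rho)} .
\]
\end{lemma}

\begin{proof}
First let $\gamma=m\alpha_i$, and put $p=\mu(h_i)$. Then $R(m\alpha_i,\mu,r\alpha_i)=d_i\,e(m,r)$ with
\[
e(m,r)=mr-mp+rp/2-r(r+1)/2 .
\]
By \eqref{commutator},
\[
\Sigma_i*\partial_i^{(r)}\psi=t_i^{2r-p}\,\partial_i^{(r)}\psi*\Sigma_i+t_i^{r-p/2}\sh(t_i)[r+1]_i\,\partial_i^{(r+1)}\psi .
\]
Multiply the formula for $m$ on the left by $\Sigma_i$. The coefficient of $\sh(t_i)^r\partial_i^{(r)}\psi*\Sigma_i^{(m+1-r)}$ becomes
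\[
t_i^{e(m+1,r)}\big(t_i^r[m+1-r]_i+t_i^{r-m-1}[r]_i\big)=t_i^{e(m+1,r)}[m+1]_i .
\]
This proves the case $\gamma=m\alpha_i$ by induction. In general, apply this case for $i=n,n-1,\dots,1$ in turn. The total exponent of $t$ is
\[
\sum_iR\Big(\gamma_i\alpha_i,\ \mu-\sum_{j>i}\rho_j\alpha_j,\ \rho_i\alpha_i\Big)=R(\gamma,\mu,\rho). \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{exchange}]
\emph{Step 1: a constant term.} Let $\CT$ denote the coefficient of $X^0$. It satisfies $\CT(\phi_1*\phi_2)=\CT(\phi_2*\phi_1)$. For $\zeta$ of weight $\gamma\in\Gamma_+$, put $\Omega(\zeta)=\CT(\Sigma^{(\gamma)}*\zeta)$. Lemma \ref{commute} gives, whenever $\phi'$ is homogeneous and $\gamma=\mu+\wt\phi'\in\Gamma_+$,
\begin{equation}\label{Omega}
\Omega(\psi*\phi')=\sum_{0\le\rho\le\gamma}t^{R(\gamma,\mu,\rho)}\kappa_\rho\ \Omega\big(\phi'*\partial^{(\rho)}\psi\big).
\end{equation}
The summands of $\Sigma_i$ satisfy $S_l*S_k=t_i^{-2}S_k*S_l$ for $l<k$. By the quantum multinomial theorem, $\Sigma_i^{(m)}=\sum X^{-b}/\prod_k[b_k]_i!$, summed over the $b\in\mathbb N^\ell$ of weight $m\alpha_i$. Multiplying these expressions for $i=1,\dots,n$, we find for $b\in\mathbb N^\ell$
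\[
\Omega(X^b)=\frac{t^{H(b)}}{\prod_k[b_k]_{i_k}!},\qquad H(b)=-\frac12\sum_{l<k}\{\alpha_{i_l},\alpha_{i_k}\}\,b_lb_k .
\]
Hence, if $b$ and $b+c$ lie in $\mathbb N^\ell$,
\begin{equation}\label{ratio}
\frac{\Omega(X^{b+c})}{\Omega(X^b)}=\kappa_{\wt c}\ t^{H(b+c)-H(b)}\prod_k\prod_{r=1}^{c_k}\frac1{\sh(t_{i_k}^{b_k+r})} .
\end{equation}

\emph{Step 2: generic exponents.} By linearity we may take $\phi=X^a$. Apply \eqref{Omega} to $\phi'=X^{a+b}$ with all $b_k$ large, and divide by $\Omega(X^b)$. The nonzero terms are indexed by a finite set of $\rho$ independent of $b$. We use \eqref{ratio} together with
\begin{equation}\label{shift}
X^c*X^{a+b}=t^{\Lambda(c,b)/2}(X^c*X^a)X^b,\qquad X^{a+b}*X^c=t^{-\Lambda(c,b)/2}(X^a*X^c)X^b .
\end{equation}
In the resulting identity, $b$ enters only through rational functions of the quantities $y_k=t_{i_k}^{b_k/2}$. The denominators are products of powers of the $y_k$ and of factors $\sh(y_k^2t_{i_k}^r)$. The points $(y_k)$ obtained from large $b$ are Zariski dense in $\Bbbk^\ell$. So the identity holds when the $y_k$ are indeterminates.

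As $\beta_k\ne0$, we may then specialize $y_k=z^{\beta_k/2}$, after adjoining square roots of the $z_i$. To keep track of exponents, write formally $z^\gamma=t^{x(\gamma)}$ with $x$ a linear form on $\Gamma$. The specialization is then $b_k=x(\beta_k)/d_{i_k}$.

\emph{Step 3: the specialization.} For $\eta\in\Gamma$ we have
\[
(\eta,\alpha_{i_k})\,b_k=\eta(h_{i_k})\,x(\beta_k)=x(w_{k-1}\eta-w_k\eta).
\]
Sums of these terms telescope. With $\gamma_b=\sum b_k\alpha_{i_k}$, we get $(\eta,\gamma_b)=x(\eta-w\eta)$, and
\[
\Lambda(\delta_l,b)=\sum_{k<l}(\alpha_{i_l},\alpha_{i_k})b_k-\sum_{k>l}(\alpha_{i_l},\alpha_{i_k})b_k=x(\alpha_{i_l}-\beta_l)-x(-\beta_l-w\alpha_{i_l}).
\]
Thus $\Lambda(c,b)$ depends only on $\eta=\wt c$:
\begin{equation}\label{Lambdab}
\Lambda(c,b)=x(\eta+w\eta)=2x(\eta)-(\eta,\gamma_b).
\end{equation}
Moreover,
\[
H(b+c)-H(b)=H(c)+\tfrac12\{\gamma_b,\eta\}+\sum_{l<k}\varepsilon_{i_li_k}c_k\,x(\beta_l).
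\]
Comparing with \eqref{defDtilde}, we see that \eqref{ratio} specializes to $\kappa_\eta\,t^{\{\gamma_b,\eta\}/2}\,\td_t(X^c)$.

Now substitute in \eqref{Omega}, where $\gamma=\nu+\gamma_b$. The factors $\kappa$ cancel, since $\kappa_\rho\kappa_{\nu-\rho}=\kappa_\nu$. By \eqref{shift} and \eqref{Lambdab}, we obtain $\td_t(\psi*\phi)=\sum_\rho t^{e_\rho}\,\td_t(\phi*\partial^{(\rho)}\psi)$ with
\[
e_\rho=R(\nu+\gamma_b,\mu,\rho)-2x(\mu-\tfrac\rho2)+(\mu-\tfrac\rho2,\gamma_b)-\tfrac12\{\gamma_b,\rho\}.
\]
Finally $R(\nu+\gamma_b,\mu,\rho)=R(\nu,\mu,\rho)+\langle\gamma_b,\rho\rangle-(\gamma_b,\mu)$ and $2\langle\gamma_b,\rho\rangle=(\gamma_b,\rho)+\{\gamma_b,\rho\}$. Hence $e_\rho=R(\nu,\mu,\rho)+x(\rho-2\mu)$, as required.
\end{proof}

\section{Proofs of the main results}\label{secproofs}

\subsection{Screening operators and Laurent expansions}
Let $\bi=(i_1,\dots,i_\ell)$ be a reduced word of $w$. For $\nu\in\Gamma$, let $\mathcal B_\nu$ be the space of $\phi\in\T_\bi$ of weight $\nu$ such that $\partial_\bj\phi$ is a scalar when $\wt\bj=\nu$, and is zero when $\nu-\wt\bj\notin\Gamma_+$. For such $\phi$ put
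\[
\pi(\phi)=\sum_{\wt\bj=\nu}(\partial_\bj\phi)\,[\bj]\in\mathcal F .
\]
The space $\mathcal B=\bigoplus\mathcal B_\nu$ is stable under the $\partial_i$, and $\pi$ commutes with them. By \eqref{leibniz}, $\mathcal B$ is a subalgebra. By \eqref{leibniz} and induction on the height, $\pi$ is an algebra morphism.

\begin{lemma}\label{minors}
Let $\lambda$ be dominant, and put $a_k=(s_{i_{k+1}}\cdots s_{i_\ell}\lambda)(h_{i_k})\ge0$. Then $X^a\in\mathcal B$ and $\pi(X^a)=D(w\lambda,\lambda)$. In particular, $X_k\in\mathcal B$ and $\pi(X_k)=x_k$ for all $k$.
\end{lemma}

\begin{proof}
We have $\sum_{l>k}a_l\alpha_{i_l}=\lambda-s_{i_{k+1}}\cdots s_{i_\ell}\lambda$, so $u_k(a)=\lambda(h_{i_k})$. The last assertion therefore follows from the first, applied to $(i_1,\dots,i_k)$ and $\lambda=\omega_{i_k}$.

For $m\in\mathbb N^\ell$ put $v_m=F_{i_1}^{(m_1)}\cdots F_{i_\ell}^{(m_\ell)}v_\lambda$, so that $v_a=v_{w\lambda}$. Define
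\[
\Psi:V(\lambda)\to\T_\bi,\qquad \Psi(\eta)=\sum_m(\eta,v_m)X^{a-m}.
\]
The commutation relations of $U_t(\mathsf g)$ give
\[
E_iv_m=\sum_{k:\,i_k=i,\ m_k>0}[\lambda(h_i)-u_k(m)+1]_i\,v_{m-\delta_k}.
\]
Since $\lambda(h_{i_k})-u_k(m)+1=u_k(a-m+\delta_k)$, it follows that $\Psi\circ F_i=\partial_i\circ\Psi$. Also $\Psi(v_\lambda)=X^a$.

The $v_m$ lie in the Demazure module generated from $v_{w\lambda}$ by the $E_i$ \cite{K}, whose weights lie in $w\lambda+\Gamma_+$. So $\Psi$ kills all the other weight spaces.

Suppose that $v_m\neq0$ has weight $w\lambda$. The same fact for $(i_2,\dots,i_\ell)$ gives $w\lambda+m_1\alpha_{i_1}\in s_{i_1}w\lambda+\Gamma_+$, that is, $m_1\ge a_1$. On the other hand $s_{i_1}w\lambda$ is the top of the $\alpha_{i_1}$-string of weights through $w\lambda$, so $m_1\le a_1$. By induction $m=a$. Hence $\Psi(v_{w\lambda})=1$. The lemma now follows from $\partial_\bj X^a=\Psi(F_{j_1}\cdots F_{j_m}v_\lambda)$, because the weight space of $w\lambda$ is one-dimensional.
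\end{proof}

\begin{prop}\label{derivations}
For $f\in A_t(\mathsf n(w))$, one has $\iota_\bi(f)\in\mathcal B$ and $\pi(\iota_\bi f)=f$.
\end{prop}

\begin{proof}
Let $\mathcal P\subset\mathcal B$ be the subalgebra generated by the $X_k$, and let $\mathcal M$ be the set of $*$-products of the $X_k$. For every $\phi\in\T_\bi$ there is $M\in\mathcal M$ with $\phi*M\in\mathcal P$. The ordered monomials in the $x_k$ are independent, so $\pi$ is injective on $\mathcal P$. It is therefore injective on $\mathcal B$.

For $g\in\mathcal F$ and $\phi\in\T_\bi$ of the same weight, write $g\sim\phi$ if there is $M\in\mathcal M$ such that $\phi*M\in\mathcal B$ and $\pi(\phi*M)=g*\pi(M)$. By the definition of $\iota_\bi$, we have $f\sim\iota_\bi(f)$ for homogeneous $f$.

We claim that $g\sim\phi$ implies $\partial_ig\sim\partial_i\phi$. Choose $M'\in\mathcal M$ such that $P=M^{-1}*\partial_iM*M'$ lies in $\mathcal P$. Let $c,c'$ be the two powers of $t$ in \eqref{leibniz} for the product $\phi*M$. Then
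\[
c\ \partial_i\phi*M*M'=\partial_i(\phi*M)*M'-c'\,(\phi*M)*P\ \in\mathcal B .
\]
The image of the right-hand side under $\pi$ is
\[
\partial_i\big(g*\pi(M)\big)*\pi(M')-c'\,g*\pi(\partial_iM*M')=c\ \partial_ig*\pi(M*M'),
\]
which proves the claim.

If $g\sim\phi$ and $g$ is a scalar, possibly zero, then $\phi=g$ by the injectivity of $\pi$. Apply this to $\partial_\bj f\sim\partial_\bj\iota_\bi(f)$, for the words $\bj$ with $\wt\bj=\wt f$ or $\wt f-\wt\bj\notin\Gamma_+$. The proposition follows.
\end{proof}

\subsection{Proof of Theorem \ref{main1}}
Let $\psi\in\mathcal B_\nu$ with $\nu\ne0$, and apply Theorem \ref{exchange} with $\phi=1$. The coefficient for $\rho=0$ is $t^{-(\nu,\nu)}z^{-2\nu}$. Move this term to the left and multiply by $z^\nu t^{(\nu,\nu)/2}$. For $\nu'=\nu-\rho$ we have
\[
R(\nu,\nu,\rho)+\tfrac12(\nu,\nu)=\theta(\nu)-\theta(\nu')-\langle\nu,\nu'\rangle .
\]
So $\td_t$ satisfies the recursion \eqref{recursion} on $\mathcal B$. Since $\mathcal B_0=\Bbbk$ and $\pi$ commutes with the $\partial_i$, induction on the height gives $\td_t=\barD_t\circ\pi$ on $\mathcal B$. Proposition \ref{derivations} now yields $\td_t\circ\iota_\bi=\barD_t$. The second assertion follows from (K2). \qed

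\begin{remark}
With Lemma \ref{minors}, the proof shows that $\barD_t(D(w\lambda,\lambda))$ is the single product \eqref{defDtilde} with $a_k=-w\lambda(\beta_k^\vee)$. This quantizes the product formula for flag minors in \cite[Theorem 2]{CL1}.
\end{remark}

\subsection{Proof of Theorem \ref{main2}}
We return to the setting of Section \ref{secQG}.

\begin{lemma}\label{screening}
If $\psi\in\K'$, then $\tchi_{q,t}(\psi)=\psi$ and $\partial_i\psi=0$ for all $i\in I$.
\end{lemma}

\begin{proof}
By (K1) and \eqref{leibniz}, it suffices to treat $\psi=\sL_k$ with $k>N$. By (K4) we can write $Y_kY_{k-N}=\prod A_l^{n_l}$ with $n_l\ge0$. If $l$ is the smallest index with $n_l>0$, then $Y_l$ occurs in this product. Hence $l\ge1$. By (K4) again, each monomial of $\sL_k$ is of the form $Y_k\prod A_l^{-m_l}$ with $0\le m_l\le n_l$. So $\sL_k\in\T_\bi$.

Fix $i$, and express $\sL_k$ in terms of finitely many of the generators in (K4). If $s$ is a large multiple of $2N$, these lie in the torus of the word $(i_l)_{l>-s}$; here we use (K1) for a translate of $\xi$. Let $\partial_i'$ and $S'_l$ refer to that word. The operator $\partial'_i$ kills $Y_l^{\pm1}$ when $i_l\ne i$. When $i_l=i$, Lemma \ref{torus} gives
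\[
\partial'_i\big(Y_{l_+}+Y_{l_+}A_l^{-1}\big)=Y_{l_+}S'_{l_+}-Y_{l_+}A_l^{-1}S'_l=0 .
\]
Thus $\partial'_i\sL_k=0$ by \eqref{leibniz}. By Lemma \ref{torus} again, the monomial $S_l/S'_l$ is the same for all $l\ge1$ with $i_l=i$. By \eqref{defpartial}, $\partial_i\sL_k$ is the commutative product of this monomial with $\partial_i'\sL_k$, so it vanishes.
\end{proof}

Property (1) of Theorem \ref{main2} is Theorem \ref{main1}. For $\psi\in\K'$, Lemma \ref{screening} leaves only the term $\rho=0$ in Theorem \ref{exchange}. Since $R(\nu,\mu,0)=-(\nu,\mu)$, this is property (2).

For uniqueness, let $\Phi_0$ be the difference of two solutions. We show that $\Phi_0(\mathsf M(m))=0$ by induction along the order of (K3). If $m$ involves only $Y_1,\dots,Y_N$, this follows from (1). Otherwise write $m=Y_km'$ with $k>N$ and $m'$ dominant. Modulo lower terms, both $\sL_k*\mathsf M(m')$ and $\mathsf M(m')*\sL_k$ are equal to $\mathsf M(m)$ times a power of $t$. By (2) and the induction hypothesis,
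\[
(1-t^{c}z^{-2\beta_k})\,\Phi_0(\mathsf M(m))=0
\]
for some $c\in\frac12\mathbb Z$. As $\beta_k\ne0$, we get $\Phi_0(\mathsf M(m))=0$. \qed

\begin{remark}
Taking $\phi=1$ in (2) shows that $\Phi$ vanishes on the components of $\K'$ of nonzero weight. Hence $\Phi(\psi*\phi)=z^{-2\wt\psi}\Phi(\phi*\psi)$ on $\K'$. The same induction shows that $\Phi$ is the only such twisted trace on $\K'$ with $\Phi(1)=1$, and \eqref{defDtilde} computes it from untruncated $(q,t)$-characters. At $t=1$ the map $\td_t$ is multiplicative, so $\Phi$ kills every nontrivial product of the $\sL_k$ with $k>N$, as in \cite{CL2}.
\end{remark}

\section{Application to Mirkovi\'c--Vilonen cycles}\label{secMV}

Let $\mathbf G$ be a simple simply-connected group with Lie algebra $\mathsf g$, of any type. Let $\mathrm{Gr}$ be the affine Grassmannian of its Langlands dual. The torus $\widehat T=\mathbf T^\vee\times\mathbb C^\times$ acts on $\mathrm{Gr}$, the second factor by loop rotation. We write $p_\gamma$ for the fixed points and $\mathcal S^\gamma_\pm$ for the semi-infinite orbits through them.

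Let $\mathcal L$ be the basic ample line bundle, linearized so that its fibre at $p_0$ has weight zero. Its weight at $p_{-\gamma}$ is linear in $\gamma$ on $\mathbf T^\vee$ and proportional to $(\gamma,\gamma)$ on $\mathbb C^\times$. We identify characters of $\widehat T$ with linear forms in $\alpha_1,\dots,\alpha_n,\hbar$ so that this weight is $-\gamma-\frac\hbar2(\gamma,\gamma)$.

A stable MV cycle of weight $-\nu$ is an irreducible component $Z$ of the closure of $\mathcal S^0_+\cap\mathcal S^{-\nu}_-$. It is $\widehat T$-stable and defines a basis vector $b_Z\in\CN$. We normalize the $e_i$ so that $\sum e_i$ acts as $c_1(\mathcal L)$ under the geometric Satake correspondence.

We quote the following from \cite[Section 3]{MV} and \cite[Sections 4--6]{BKK}. There is a $\widehat T$-eigensection $\sigma_\nu$ of $\mathcal L$ which does not vanish on $\mathcal S_-^{-\nu}$ and cuts out its boundary. Its divisor on $Z$ is a sum $\sum m_{Z'}[Z']$ of stable MV cycles of weights $-\nu+\alpha_i$, and
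\begin{equation}\label{chevalley}
\sum_i\partial_i\,b_Z=\sum_{Z'}m_{Z'}\,b_{Z'} .
\end{equation}
Let $\epsilon(Z)$ be the $\widehat T$-equivariant multiplicity of $Z$ at $p_0$, in the sense of \cite[Section 4]{Br}. With our way of reading words, $p_0$ is the vertex of $Z$ that corresponds to $\barD$.

\begin{thm}\label{main3}
Let $\bi$ be any reduced word of $w_0$, and write $\iota_\bi(b_Z)=\sum_ac_aX^a$. Then
\[
\epsilon(Z)=\barD_\hbar(b_Z)=\sum_ac_a\prod_{k=1}^N\prod_{r=1}^{a_k}\frac1{\beta_k+rd_{i_k}\hbar}.
\]
If $\bi$ is adapted to a Q-datum $\mathcal Q$, the $c_a$ are the coefficients of the truncated $q$-character of $b_Z\in\mathbb C\otimes K_0(\CQ)$.
\end{thm}

\begin{proof}
The first equality is obtained by adding loop rotation to the localization argument of \cite{BKK}. The section $\sigma_\nu$ does not vanish at $p_{-\nu}$, so it has weight $-\nu-\frac\hbar2(\nu,\nu)$. In equivariant homology we therefore have
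\[
\sum m_{Z'}[Z']=\big(c_1^{\widehat T}(\mathcal L)+\nu+\tfrac\hbar2(\nu,\nu)\big)\cap[Z].
\]
Localizing at $p_0$ gives $(\nu+\frac\hbar2(\nu,\nu))\,\epsilon(Z)=\sum m_{Z'}\epsilon(Z')$. By \eqref{hbar} and \eqref{chevalley}, the quantities $\barD_\hbar(b_Z)$ satisfy the same recursion. Both equal $1$ for $\nu=0$, so they coincide. The second equality is \eqref{hbarthm}, and the last assertion is (K2) at $t=1$.
\end{proof}

The image of $\barD$ has transcendence degree at most $n$, whereas $\CN$ has dimension $N$. So $\barD$ kills a nonzero ideal when $n\ge2$. With loop rotation this no longer happens.

\begin{corollary}\label{inversion}
Let $f\in\CN$ have weight $\nu$. Let $M$ be a monomial in $x_1,\dots,x_N$ with positive exponents, and write $\iota_\bi(M)=X^b$. For any positive real values of $\alpha_1,\dots,\alpha_n,\hbar$,
\[
\iota_\bi(f)\Big|_{S_k=d_{i_k}b_k}=\lim_{m\to\infty}(m\hbar)^{\hgt\nu}\ \frac{\barD_\hbar(fM^m)}{\barD_\hbar(M^m)} .
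\]
These values determine $\iota_\bi(f)$.
\end{corollary}

\begin{proof}
By Lemma \ref{minors}, the exponent vector of $X_k$ is nonnegative, and its $k$th entry is $1$. So all $b_k$ are positive. By \eqref{hbar}, as $m\to\infty$,
\[
\frac{\td_\hbar(X^{a+mb})}{\td_\hbar(X^{mb})}=\prod_k\prod_{r=1}^{a_k}\frac1{\beta_k+(mb_k+r)d_{i_k}\hbar}\ \sim\ (m\hbar)^{-\hgt\wt a}\prod_k(d_{i_k}b_k)^{-a_k}.
\]
Since $X^a=\prod S_k^{-a_k}$, the formula follows from \eqref{hbarthm}. The exponent vectors of the $X_k$ form a basis of $\mathbb Z^N$, so the vectors $b$ that occur are Zariski dense.
\end{proof}

\section{On the existence of a Mirkovi\'c--Vilonen basis for $\overline{\mathcal A}_Q$}\label{secQ}

Assume that $\mathfrak g$ is simply-laced. The algebra $\overline{\mathcal A}_Q$ of \cite[Section 11]{CL1} is the quotient of the Grothendieck ring generated by $L(Y_1),\dots,L(Y_{2N})$ obtained by setting the frozen variables equal to $1$. The morphism $\td_\xi\circ\tchi_q$ descends to a morphism $\barD_Q$ on it. Question 1 of \cite{CL1} asks for a basis of $\overline{\mathcal A}_Q$, subject to further conditions, on which every value of $\barD_Q$ is an equivariant multiplicity of a closed variety. Here the $\alpha_i$ are viewed as independent linear forms on the Lie algebra of a torus.

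\begin{prop}\label{question}
No such basis exists, for any $\mathfrak g$ and any orientation $Q$.
\end{prop}

\begin{proof}
An equivariant multiplicity of an irreducible variety $Y$ is homogeneous of degree $-\dim Y\le0$ \cite[Theorem 4.2]{Br}. It thus suffices to find a nonzero homogeneous value of $\barD_Q$ of positive degree.

Take $N<k\le2N$, so that $\beta_k$ is a negative root. Each monomial $X^a$ of $\tchi_q(L(Y_k))$ has weight $\beta_k$. By Section \ref{secdeg}, $\td_\xi(X^a)$ is a Laurent monomial in the positive roots, of degree $-\sum a_l=-\hgt\beta_k>0$. The coefficients of a $q$-character are positive. So $\barD_Q([L(Y_k)])$ is homogeneous of positive degree, and it is nonzero because it is positive at $\alpha_1=\dots=\alpha_n=1$.
\end{proof}

Thus the description of $\td_\xi$ by equivariant multiplicities cannot extend to the whole of $\overline{\mathcal A}_Q$. With signed roots, Theorem \ref{main2} gives an algebraic description on all of $\K_t(\Cxi)$. Our geometric interpretation concerns only the limit $\barD_\hbar$. We do not know whether $\barD_t$ itself has a similar interpretation in equivariant $K$-theory.

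\begin{thebibliography}{FFJMM}

\bibitem[BKK]{BKK} P.~Baumann, J.~Kamnitzer and A.~Knutson. The Mirkovi\'c--Vilonen basis and Duistermaat--Heckman measures. \emph{Acta Math.} 227 (2021), 1--101.

\bibitem[Be]{Be} A.~Berenstein. Group-like elements in quantum groups, and Feigin's conjecture. arXiv:q-alg/9605016.

\bibitem[Br]{Br} M.~Brion. Equivariant Chow groups for torus actions. \emph{Transform. Groups} 2 (1997), 225--267.

\bibitem[CL1]{CL1} E.~Casbi and J.-R.~Li. Equivariant multiplicities via representations of quantum affine algebras. arXiv:2105.04911.

\bibitem[CL2]{CL2} E.~Casbi and J.-R.~Li. Auslander--Reiten combinatorics and $q$-characters of representations of affine quantum groups. arXiv:2410.06046.

\bibitem[Ch]{Ch} R.~Chhaibi. Beta-gamma algebra identities and Lie-theoretic exponential functionals of Brownian motion. arXiv:1404.7029.

\bibitem[CGS]{CGS} C.~C\'ordova, D.~Gaiotto and S.-H.~Shao. Infrared computations of defect Schur indices. \emph{J. High Energy Phys.} 2016, no.~11, 106.

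\bibitem[FFJMM]{FFJMM} B.~Feigin, E.~Feigin, M.~Jimbo, T.~Miwa and E.~Mukhin. Fermionic formulas for eigenfunctions of the difference Toda Hamiltonian. \emph{Lett. Math. Phys.} 88 (2009), 39--77.

\bibitem[FM]{FM} E.~Frenkel and E.~Mukhin. Combinatorics of $q$-characters of finite-dimensional representations of quantum affine algebras. \emph{Comm. Math. Phys.} 216 (2001), 23--57.

\bibitem[FR]{FR} E.~Frenkel and N.~Reshetikhin. The $q$-characters of representations of quantum affine algebras and deformations of $W$-algebras. \emph{Contemp. Math.} 248 (1999), 163--205.

\bibitem[FHOO1]{FHOO1} R.~Fujita, D.~Hernandez, S.-j.~Oh and H.~Oya. Isomorphisms among quantum Grothendieck rings and propagation of positivity. \emph{J. reine angew. Math.} 785 (2022), 117--185.

\bibitem[FHOO2]{FHOO2} R.~Fujita, D.~Hernandez, S.-j.~Oh and H.~Oya. Isomorphisms among quantum Grothendieck rings and cluster algebras. arXiv:2304.02562.

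\bibitem[FO]{FO} R.~Fujita and S.-j.~Oh. Q-data and representation theory of untwisted quantum affine algebras. \emph{Comm. Math. Phys.} 384 (2021), 1351--1407.

\bibitem[GLS]{GLS} C.~Geiss, B.~Leclerc and J.~Schr\"oer. Cluster structures on quantum coordinate rings. \emph{Selecta Math.} 19 (2013), 337--397.

\bibitem[GY]{GY} K.~Goodearl and M.~Yakimov. Integral quantum cluster structures. \emph{Duke Math. J.} 170 (2021), 1137--1200.

\bibitem[H]{H} D.~Hernandez. Algebraic approach to $q,t$-characters. \emph{Adv. Math.} 187 (2004), 1--52.

\bibitem[HL]{HL} D.~Hernandez and B.~Leclerc. Quantum Grothendieck rings and derived Hall algebras. \emph{J. reine angew. Math.} 701 (2015), 77--126.

\bibitem[HO]{HO} D.~Hernandez and H.~Oya. Quantum Grothendieck ring isomorphisms, cluster algebras and Kazhdan--Lusztig algorithm. \emph{Adv. Math.} 347 (2019), 192--272.

\bibitem[K]{K} M.~Kashiwara. The crystal base and Littelmann's refined Demazure character formula. \emph{Duke Math. J.} 71 (1993), 839--858.

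\bibitem[KKOP]{KKOP} M.~Kashiwara, M.~Kim, S.-j.~Oh and E.~Park. Monoidal categorification and quantum affine algebras II. arXiv:2103.10067.

\bibitem[Le]{Le} B.~Leclerc. Dual canonical bases, quantum shuffles and $q$-characters. \emph{Math. Z.} 246 (2004), 691--732.

\bibitem[MFF]{MFF} F.~Malikov, B.~Feigin and D.~Fuchs. Singular vectors in Verma modules over Kac--Moody algebras. \emph{Funct. Anal. Appl.} 20 (1986), 103--113.

\bibitem[MV]{MV} I.~Mirkovi\'c and K.~Vilonen. Geometric Langlands duality and representations of algebraic groups over commutative rings. \emph{Ann. of Math.} 166 (2007), 95--143.

\bibitem[Oy]{Oy} H.~Oya. The Chamber Ansatz for quantum unipotent cells. \emph{Transform. Groups} 24 (2019), 193--217.

\end{thebibliography}
\end{document}
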